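\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newcommand{\g}{\mathfrak g}
\newcommand{\lt}{\mathfrak t}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\Ad}{\operatorname{Ad}}
\begin{document}
\title{\bf On $R$-equivalence in exceptional groups:\\ cubic and quartic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\it
A group of type $F_4$ that is split by a cubic extension is known to be $R$-trivial. We study the corresponding question for the other exceptional types, over arbitrary fields. For $G$ of type $E_8$, we prove that $G(k)/R$ is killed by $3$ if $G$ is split by a cubic extension, and is abelian and killed by $2$ if $G$ is split by any quartic extension. Both bounds are attained. The same proof treats groups of type $E_6$, $E_7$ and trialitarian $D_4$. It rests on the construction of a curve of genus one in an adjoint orbit.
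\end{abstract}

\section{\bf Introduction}
Thakur (\cite{Th1}) and Alsaody, Chernousov and Pianzola (\cite{ACP1}) proved that the automorphism group of a first Tits construction is $R$-trivial. The nonsplit groups arising in this way are exactly the nonsplit groups of type $F_4$ that are split by a cubic extension. In \cite{ACP1} the result is offered as evidence for standard conjectures on a reductive group $G$, two of which say that $G(k)/R$ is abelian and that it has transfers. Together they predict that $G(k)/R$ is killed by the degree of any splitting field of $G$. We prove this prediction for $E_8$ in degrees $3$ and $4$, along with more general statements.

\begin{theorem*}
Let $G$ be an absolutely almost simple group over a field $k$ of arbitrary characteristic, and let $L/k$ be a field extension.
\begin{enumerate}
\item Let $[L:k]=3$. Suppose that $G_L$ is split of type $F_4$ or $E_8$, or is of type $E_6$ with anisotropic kernel trivial or of type $2A_2$. Then $G(k)/R$ is killed by $3$. In particular it is nilpotent of class at most $3$.
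\item Let $[L:k]=4$. Suppose that $G_L$ is split of type $F_4$ or $E_7$, or is isotropic of trialitarian type $D_4$, or is isotropic of type $E_8$ with index other than $E^{133}_{8,1}$ and $E^{78}_{8,2}$. Then $G(k)/R$ is killed by $2$. In particular it is abelian.
\end{enumerate}
\end{theorem*}

The group $G$ may be anisotropic. No assumption is made on the Galois theory of $L/k$; in (2) it need not have a quadratic subextension. The conclusions cannot be strengthened to $R$-triviality (Proposition \ref{sharp}).

The group $G(k)/R$ has been described for tori (\cite{CTS}) and for the main families of classical groups (\cite{Me,CM1,CM2}). Work on exceptional types has concentrated on groups attached to Albert algebras (\cite{ACP2,Th2,Th3}) and on isotropic groups (see \cite{Ce} and the references there). Sawant (\cite{Sa}) has recently shown that a simply connected $R$-trivial group is retract rational. We know of no published result giving the theorem for anisotropic groups of type $E_8$. We do not settle the conjectures in general, and in case (1) we do not prove commutativity. For $F_4$, case (1) is weaker than \cite{Th1,ACP1}.

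The proof has two parts. Section 3 reduces the theorem to the existence of certain maximal tori. It uses the torsor defined by the Kostant section, which is familiar from the Hitchin fibration (\cite{DG,Ng}). Taking powers of this torsor resembles the unstable Adams operations of topology (compare also \cite{BR}), and we claim no priority for that device. Section 4 contains the main construction, which produces the tori from a curve of genus one. It borrows the lattices of Moy and Prasad (\cite{MP}) and the idea that a general semistable bundle on an elliptic curve reduces to a torus (\cite{FM}).

\section{\bf Preliminaries}
Until Section 5, all fields have characteristic $0$. We write $\g$ for the Lie algebra of $G$, $\Phi$ for its root system, $r$ for its rank, and $G^{sc}$, $G^{ad}$ for its simply connected cover and adjoint quotient.

\vskip1mm\noindent
{\bf $R$-equivalence :} Let $RG(k)$ be the normal subgroup of points of $G(k)$ that can be joined to $1$ by a rational map $\mathbb A^1_k\dashrightarrow G$. We write $[x]$ for the class of $x$ in $G(k)/R=G(k)/RG(k)$. Since $G$ is unirational, each class is Zariski dense, and so meets some maximal $k$-torus.

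For a torus $T$, the groups $T(k)/R$ and $H^1(k,T)$ have norm maps. If $T$ is a maximal torus of $G$, both are therefore killed by $|\mathrm{Aut}(\Phi)|$. Tori of dimension at most $2$ are rational (\cite{Vo}).

We shall use the following results.
\begin{itemize}
\item[(A)] Every $G$-torsor over $\mathbb A^1_k$ is constant (\cite{RR}).
\item[(B)] A generically trivial $G$-torsor over a smooth $k$-variety is Zariski locally trivial (\cite{CTO}).
\item[(C)] Let $\mathcal S$ be a torsor under a $k$-torus $T$ over a smooth projective $k$-curve. The map from divisors to $H^1(k,T)$ that sends a closed point $P$ to $\mathrm{Cor}_{k(P)/k}[\mathcal S_P]$ vanishes on principal divisors (\cite{CTS}).
\end{itemize}

\vskip1mm\noindent
{\bf The groups and their gradings :} Fix a row of the table below, where vertices are numbered as in Bourbaki. We say that $(G,L)$ is \emph{admissible} if $[L:k]=d$, the group $G$ has the given type, and the given vertex is distinguished in the Tits index of $G_L$. By the tables of \cite{Ti}, all pairs in the theorem are admissible.

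\begin{center}
\begin{tabular}{cccccccc}
$d$&$p$&type&vertex&$\g_0$&$\dim\g_0$&$\dim\g_{\pm1}$&frames\\ \hline
3&3&$F_4$&$\alpha_2$&$2A_2$&16&18&16\\
3&3&$E_6$&$\alpha_4$&$3A_2$&24&27&40\\
3&3&$E_8$&$\alpha_2$&$A_8$&80&84&11200\\
4&2&$D_4$&$\alpha_2$&$4A_1$&12&16&3\\
4&2&$F_4$&$\alpha_1$&$A_1+C_3$&24&28&3\\
4&2&$E_7$&$\alpha_2$&$A_7$&63&70&135\\
4&2&$E_8$&$\alpha_1$&$D_8$&120&128&2025
\end{tabular}
\end{center}

A \emph{frame} is a subsystem of $\Phi$ of rank $r$ whose components all have type $A_{p-1}$; for $F_4$ and $p=2$ we use long roots only. The last column counts the frames, and their number is prime to $p$. We write
$$|\mathrm{Aut}(\Phi)|=Nu,\qquad N\text{ a power of }p,\qquad p\nmid u.$$

For an admissible pair, the fundamental coweight of the vertex gives a cocharacter $\lambda$ of $G^{ad}_L$. In each row $(d/p)\lambda$ lifts to $G^{sc}_L$. Let $\g_L=\bigoplus_{j\in\mathbb Z}\g(j)$ be its weight decomposition, and put $\g_i=\bigoplus_{j\equiv i\ (p)}\g(j)$. The table shows that
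$$m:=\dim\g_{-1}-\dim\g_0=r/(p-1).$$
Over $\bar k$ this is the grading by heights of roots modulo $p$, and $\g_{-1}$ contains regular semisimple elements of $\g$ (see \cite{RLYG}).

\begin{lemma}\label{elliptic}
Let $Y\in\g_{-1}$ be regular semisimple, with centralizer $T$, and let $\lt$ be the Lie algebra of $T$. Then $\lt\cap\g_0=0$ and $\dim(\lt\cap\g_{-1})=m$. Consequently the automorphisms $w_\zeta$ of $T$ induced by $\lambda(\zeta)$, $\zeta\in\mu_p$, satisfy $\sum_\zeta w_\zeta=0$.
\end{lemma}
\begin{proof}
The subspace $\lt$ is graded, and $\operatorname{ad}Y$ is a bijection of degree $-1$ on $\g/\lt$. So all graded pieces of $\g/\lt$ have the same dimension. Hence $\dim\lt_i-\dim\lt_0=m$ for $i\ne0$. Since $\dim\lt=(p-1)m$, the assertions follow.
\end{proof}

\begin{lemma}\label{tori}
Let $(G,L)$ be admissible.
\begin{enumerate}
\item For every maximal $k$-torus $T\subset G$, the group $T(k)/R$ is killed by $pu$.
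\item Every element of $G(L)/R$ has $p$-power order.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that the Galois action on the roots of $T$ preserves a frame. Let $M$ be the cocharacter lattice of $T$, and $M_0$ the span of the coroots of the frame. Then $pM\subset M_0\subset M$, so the $p$-th power map of $T$ factors through the torus with cocharacter lattice $M_0$. That torus is a product of Weil restrictions of tori of dimension at most $2$, so it is rational. Thus $p$ kills $T(k)/R$.

In general, a Sylow $p$-subgroup of the Galois group of the splitting field preserves a frame. Restriction to its fixed field is injective on the $p$-primary part of $T(k)/R$. This proves (1).

For (2), we may assume that $G_L$ is not split. Then $\g_0$ has type $4A_1$, $3A_2$ or $D_8$. By the big cell decomposition, every class of $G(L)/R$ meets the centralizer of $\lambda$, and hence a maximal $L$-torus $T$ centralizing $\lambda$. The Galois action on $T$ preserves the root system of $\g_0$. In the first two cases this system is a frame. In the third, the Galois action preserves the set $\{\pm2\varepsilon_i\}$ in the usual coordinates for $D_8$. This set spans a sublattice of $M$ of $2$-power index whose torus is rational, and we conclude as before.
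\end{proof}

\section{\bf Regular elements and $R$-equivalence}
In this section we show that maximal tori of a certain kind in the twisted forms of $G$ control the kernel of $G(k)/R\to G(L)/R$.

\vskip1mm\noindent
{\bf The Kostant torsor :} We refer to \cite{Ko} and \cite[\S\S1--2]{Ng} for the following facts. Let $U\subset\g$ be the open set of regular elements. Its complement has codimension $3$, and the centralizers $I_X\subset G$ of its points form a smooth commutative group scheme $I$ over $U$.

Let $G^*$ be the quasi-split inner form of $G$, and fix the torsor $\mathcal P$ of inner twistings $G^*\to G$. It identifies the adjoint quotient $\chi:\g\to\mathfrak c$ with that of $G^*$. Let $\kappa:\mathfrak c\to\mathrm{Lie}(G^*)$ be a Kostant section. For a suitable cocharacter $\rho$ of $(G^*)^{ad}$ we have $\kappa\chi(cX)=c\Ad(\rho(c))\kappa\chi(X)$. The scheme
$$\K^{ad}=\{(X,\varphi)\in U\times\mathcal P\ :\ \varphi(\kappa\chi(X))=X\}$$
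is a torsor under $I^{ad}=I/Z(G)$. The group $G^{ad}\times\mathbb G_m$ acts on it by
$$(x,c)(X,\varphi)=(c\Ad(x)X,\ x\varphi\rho(c)^{-1}).$$

Let $z$ be the exponent of $Z(G)$, which is $1$ or $p$. The $z$-th power map of $I$ factors through a homomorphism $I^{ad}\to I$. Let $\K$ be the $I$-torsor induced from $\K^{ad}$ by this homomorphism. It is again $G^{ad}\times\mathbb G_m$-equivariant. An element $t\in I_X$, acting through $G$, acts on the fiber $\K_X$ as translation by $t^z$. We write $\K^j$ for the $j$-th contracted power of $\K$. Twisting $\K$ by a $G$-torsor gives the corresponding torsor for the twisted group.

\begin{lemma}\label{delta}
Let $\E\to U$ be a right $G$-torsor with $\E(k)\neq\emptyset$. Suppose that $G$ acts on $\E$ on the left, by torsor maps covering the adjoint action. Then there are maps $\delta:\E(k)\to G(k)/R$ and $\Psi:G(k)\to G(k)/R$ such that $\delta$ is constant on $R$-equivalence classes and
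$$\delta(ex)=\delta(e)[x],\qquad \delta(xe)=\Psi(x)\delta(e)\qquad(e\in\E(k),\ x\in G(k)).$$
\end{lemma}
\begin{proof}
Let $X_0\in U(k)$ be a point with trivial fiber. The line joining $X_0$ to the generic point of $\g$ is defined over $k(\g)$ and lies in $U$. By (A), the torsor $\E$ is generically trivial. By (B), it has sections $\sigma_i$ over the members $U_i$ of an open cover.

A morphism from an open subset of affine space to $G$ sends all $k$-points into one $R$-class. This applies to the transition functions. After multiplying the $\sigma_i$ by elements of $G(k)$, we may assume that all these classes are trivial. Then $\delta(\sigma_i(X)x)=[x]$ is well defined.

Let $e(s)$ be a rational curve in $\E$ with $e(0)$ above $U_i$ and $e(1)$ above $U_j$. For general $s_0\in k$ the point $e(s_0)$ lies above $U_i\cap U_j$. Hence $\delta(e(0))=\delta(e(s_0))=\delta(e(1))$.

Finally, for $x\in G(k)$ write $x\sigma_i(X)=\sigma_j(\Ad(x)X)\,c_{ij}(X)$. The class $[c_{ij}(X)]$ does not depend on the $k$-point $X$. Evaluating at a general point shows that it does not depend on $i,j$ either. We take it as $\Psi(x)$.
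\end{proof}

\begin{theorem}\label{descent}
Let $(G,L)$ be admissible. Assume the following for every regular field extension $F/k$ and every $G$-torsor $Q$ over $F$ that is trivial over $LF$: the twist of $\K^N$ by $Q$ has an $F$-point. Then every element in the kernel of $G(k)/R\to G(L)/R$ has $p$-power order.
\end{theorem}
\begin{proof}
Choose $j\ge1$ so that $n=1+zNj$ is divisible by $u$, and put $\mathcal T=\K^{Nj}$. Let $\E=\mathcal T\times^I G$, whose points are classes $\langle\tau,g\rangle$ with $\langle t\tau,g\rangle=\langle\tau,tg\rangle$ for $t\in I$. It is a right $G$-torsor over $U$, with left action $x\langle\tau,g\rangle=\langle x\cdot\tau,xg\rangle$.

Let $G$ act on $H=R_{L/k}(G_L)$ by left multiplication, and let $Q$ be the generic fiber of $H\to G\backslash H$. The equivariant projection $H_L\to G_L$ trivializes $Q$ after extension by $L$. The hypothesis therefore gives a $G$-equivariant rational map $\sigma:H\dashrightarrow\mathcal T$. Its domain is $G$-stable and contains a point $h\in H(k)=G(L)$. Put $e(h)=\langle\sigma(h),1\rangle$. In particular $\E(k)\ne\emptyset$, and Lemma \ref{delta} applies.

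Let $x\in G(k)$ be $R$-trivial over $L$. We compute $\Psi(x)$ in two ways. First, $h$ and $xh$ are joined by a rational curve in $H$, so $\delta(e(xh))=\delta(e(h))$. Since $xe(h)=e(xh)x$, we get
$$\Psi(x)\,\delta(e(h))=\delta(e(h))\,[x].$$
Thus $\Psi(x)$ is conjugate to $[x]$.

Next, we may choose $x$ in its class so that it lies in a maximal $k$-torus $T$. Take a regular $X\in\mathrm{Lie}(T)(k)$, so that $I_X=T$. Since $\E$ is locally trivial, there is a point $e\in\E_X(k)$. The rule $te=e\phi(t)$ defines a $k$-homomorphism $\phi:T\to G$. If $e=\langle\tau,g\rangle$ over $\bar k$, then
$$te=\langle t^{zNj}\tau,tg\rangle=\langle\tau,t^ng\rangle .$$
So $\phi(t)=\phi_1(t^n)$ for a $k$-homomorphism $\phi_1:T\to G$, and $\Psi(x)$ is conjugate to $[\phi_1(x^n)]$. As $u$ divides $n$, the class of $x^n$ in $T(k)/R$ has $p$-power order. Hence so does $[x]$.
\end{proof}

\section{\bf Maximal tori from curves of genus one}
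We now verify the hypothesis of Theorem \ref{descent}. Let $(G,L)$ be admissible. Write $L=k[s]/(f)$ with $f(0)=1$, and let $E$ be the smooth projective curve
$$y^p=f(s).$$
Since $(d,p)$ is $(3,3)$ or $(4,2)$, the curve $E$ has genus one. It has the rational point $o'=(0,1)$.

The $\mu_p$-cover $E\to\mathbb P^1$ is ramified only at the closed point $\mathbf r$ where $y=0$, whose residue field is $L$. The function $y$ has poles of order $d/p$ above $\infty$. Put $E^\circ=E\setminus\{\mathbf r\}$ and $t=f(s)$. The completions of $k(E)$ and $k(s)$ at $\mathbf r$ and at its image are $L((y))$ and $L((t))$.

\begin{proposition}\label{curve}
There are a $k$-morphism $Z:E^\circ\to\g$ and an element $g\in G^{sc}(L((t)))$ with the following properties.
\begin{enumerate}
\item The values of $Z$ are regular semisimple, and $\chi\circ Z$ is constant.
\item Over $L((y))$ we have $Z=\Ad(g\lambda(y))Z_1$, where $Z_1\in\g_L[[y]]$ and $Z_1(0)\in\g_{-1}$.
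\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: a Riemann--Roch count.} Consider the lattice
\begin{align*}
\Lambda&=\{X\in\g_L((t)):\ y^{-1}\Ad(\lambda(y))^{-1}X\in\g_L[[y]]\}\\
&=\textstyle\bigoplus_j t^{\lceil (j+1)/p\rceil}\g(j)[[t]].
\end{align*}
For $X\in\Lambda$, the constant term of $y^{-1}\Ad(\lambda(y))^{-1}X$ lies in $\g_{-1}$. For $g\in G^{sc}(L((t)))$ put
$$V_g=\{X\in\g\otimes k(s):\ y^{-1}X\text{ is regular on }E^\circ,\ \ X\in\Ad(g)\Lambda\}.$$
If $X\in V_g$, then $Z=y^{-1}X$ satisfies (2). Hence $\chi\circ Z$ is regular on all of $E$, and so is constant. It therefore suffices to find $g$ and $X\in V_g$ with $X(0)$ regular semisimple.

The space $V_g$ is the space of sections of a vector bundle of rank $\dim\g$ on $\mathbb P^1$. We have $\det\Ad(g)=1$ and $\sum_j j\dim\g(j)=0$. So the degree of this bundle is
$$\frac dp\dim\g-d\sum_j\Big\lceil\frac{j+1}p\Big\rceil\dim\g(j)
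=-\frac dp\sum_{i=0}^{p-1}(p-1-i)\dim\g_i .$$
This equals $-2\dim\g_0-\dim\g_1$ if $p=3$, and $-2\dim\g_0$ if $p=2$. In both cases the Euler characteristic is $\dim\g_{-1}-\dim\g_0$. Thus $\dim V_g\ge m$.

All this applies equally over $\bar k$, where $g$ is a $d$-tuple of elements of $G^{sc}(\bar k((t)))$, one for each root of $f$.

\vskip1mm
\emph{Step 2: an example over $\bar k$.} We construct a tuple $g$ for which $\dim V_g=m$ and $V_g$ contains an $X$ with $X(0)$ regular semisimple. The $d$ Galois conjugates of $\lambda$ are conjugate under $G^{sc}(\bar k)$. Absorbing constants into $g$, we may use the same $\lambda$ at all roots of $f$.

Take $Y$, $T$ and $w_\zeta$ as in Lemma \ref{elliptic}. Choose $\nu$ in the coroot lattice of $T$ with $\langle\alpha,\nu\rangle\neq0$ for every root $\alpha$ of $T$. For $q\in E^\circ(\bar k)$ define divisors
$$D_\alpha=\sum_{\zeta\in\mu_p}\langle\alpha,w_\zeta^{-1}\nu\rangle\,(\zeta q).$$
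They have degree $0$, because $\sum w_\zeta=0$.

Take a ramification point as the origin of $E_{\bar k}$, so that $\mathbb Z[\mu_p]$ acts on $E_{\bar k}$. The class of $D_\alpha$ is $c_\alpha q$, where $c_\alpha=\sum\langle\alpha,w_\zeta^{-1}\nu\rangle\zeta$. The coefficients of $c_\alpha$ have sum zero and are not all zero, so they are not all equal. Since $p$ is prime, $c_\alpha\ne0$. Choose $q$ outside the finite kernels of all the $c_\alpha$. Then the subsheaf
$$\mathcal A=(\lt\otimes\mathcal O_E)\oplus\bigoplus_\alpha\big(\g_\alpha\otimes\mathcal O_E(D_\alpha)\big)\ \subset\ \g\otimes\bar k(E)$$
has $H^0(E,\mathcal A)=\lt$. Near the ramification points it coincides with $\g\otimes\mathcal O_E$.

We have $D_{w_\zeta\alpha}=\zeta^*D_\alpha$. Hence $\Ad(\lambda(y))\mathcal A$ is stable under the Galois group of $\bar k(E)/\bar k(s)$. Its restriction to $E^\circ$ descends to the affine rational curve $E^\circ/\mu_p$. Its completed stalks there are standard almost everywhere. Each of them is $G^{sc}$-conjugate to the standard lattice, because $\nu$ and $(d/p)\lambda$ lift to $G^{sc}$. By strong approximation for a split simply connected group over a principal ideal domain, there is $\gamma\in G^{sc}(\bar k(s))$ with
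$$\Ad(\gamma\lambda(y))\mathcal A=\g\otimes\mathcal O\quad\text{on }E^\circ .$$

Let $g$ be the tuple of expansions of $\gamma$ at the roots of $f$. An element $X\in\g\otimes\bar k(s)$ lies in $V_g$ exactly when $y^{-1}\Ad(\gamma\lambda(y))^{-1}X$ is a global section of $\mathcal A$. For $Y'\in\lt$, the element $y\Ad(\lambda(y))Y'$ is defined over $\bar k(s)$ exactly when $Y'\in\g_{-1}$. Therefore
$$V_g=y\Ad(\gamma\lambda(y))(\lt\cap\g_{-1}).$$
This space has dimension $m$. The element $X$ corresponding to $Y$ has $\chi(X(0))=\chi(Y)$, so $X(0)$ is regular semisimple.

\vskip1mm
\emph{Step 3: descent to $k$.} Let $\mathfrak n^\pm=\bigoplus_{\pm j>0}\g(j)$. The group $G^{sc}(\bar k((t)))$ is generated by the unipotent radicals of two opposite proper parabolic subgroups, and the stabilizer of a lattice in it is open. So we may assume that the entries of the tuple in Step 2 are products of exponentials of Laurent polynomials with coefficients in the respective conjugates of $\mathfrak n^\pm$.

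Fix a large $l$. Let $B$ be the affine space over $k$ underlying the $L$-vector space of sequences $b=(b_1,\dots,b_l)$ with $b_i\in\bigoplus_{|a|\le l}t^a\mathfrak n^{\pm}$, the signs alternating. Put $g(b)=\prod\exp(b_i)$. Then the tuple of Step 2 is $g(b_0)$ for some $b_0\in B(\bar k)$.

The poles of $g(b)^{\pm1}$ have bounded order, so the $V_{g(b)}$ are the fiberwise kernels of a map of vector bundles on $B$. They all have dimension at least $m$, with equality at $b_0$. Hence they form a vector bundle near $b_0$. It follows that, for all $b$ in a nonempty open subset of $B_{\bar k}$, a general $X\in V_{g(b)}$ has $X(0)$ regular semisimple. Since $k$ is infinite, we can choose first $b$ and then $X$ to be $k$-rational.
\end{proof}

\begin{theorem}\label{primary}
Let $(G,L)$ be admissible. There is a regular semisimple $X\in\g(k)$ such that the torsor $\K^N_X$ is trivial.
\end{theorem}
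\begin{proof}
Take $Z$ and $Z_1$ as in Proposition \ref{curve}, and let $T$ be the centralizer of $Z(o')$. The values of $Z$ and $Z_1$ lie in a single regular semisimple orbit, so their centralizers are canonically identified with $T$. Thus $\mathcal S=Z^*\K$ is a $T$-torsor on $E^\circ$. By equivariance, it is isomorphic over $L((y))$ to $Z_1^*\K$, which is defined over $L[[y]]$. Hence $\mathcal S$ extends to $E$, with fiber $\K_Y$ at $\mathbf r$, where $Y=Z_1(0)\in\g_{-1}$.

The subgroup $\{(\lambda(\zeta),\zeta):\zeta\in\mu_p\}$ of $G^{ad}_L\times\mathbb G_m$ fixes $Y$. It acts on $\K_Y$ compatibly with the action of the $w_\zeta$ on $T_L$. By Lemma \ref{elliptic}, the map $1-w_\zeta$ is an isogeny for $\zeta\ne1$, and its kernel is killed by $p$. So the fixed points of $\mu_p$ in $\K_Y$ form a torsor under this kernel, and
$$p\,[\mathcal S_{\mathbf r}]=0\quad\text{in }H^1(L,T).$$

Choose an integer $n$ with $n\equiv1\pmod d$ and $n\equiv0\pmod u$. The divisor $no'-\frac{n-1}d\,\mathbf r$ has degree $1$. Since $E$ has genus one, it is linearly equivalent to a point $o\in E(k)=E^\circ(k)$. Then $d\,o-\mathbf r$ is linearly equivalent to $n(d\,o'-\mathbf r)$. By (C),
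$$d\,[\mathcal S_o]=\mathrm{Cor}_{L/k}[\mathcal S_{\mathbf r}]+n\big(d\,[\mathcal S_{o'}]-\mathrm{Cor}_{L/k}[\mathcal S_{\mathbf r}]\big).$$
The group $H^1(k,T)$ is killed by $Nu$, so the right side has $p$-power order. As $d$ is a power of $p$, the class $[\mathcal S_o]$ also has $p$-power order. It is therefore killed by $N$, and we take $X=Z(o)$.
\end{proof}

\section{\bf $R$-equivalence results}
We can now prove the main result, which contains the theorem of the introduction.

\begin{theorem}\label{main}
Let $k$ be a field of arbitrary characteristic and let $(G,L)$ be admissible. Then $G(k)/R$ is killed by $p$.
\end{theorem}
\begin{proof}
Assume first that $k$ has characteristic $0$. Let $F$ and $Q$ be as in Theorem \ref{descent}. The twist of $G_F$ by $Q$ becomes isomorphic to $G$ over the field $LF$, so it forms an admissible pair with $LF$. Theorem \ref{primary}, applied over $F$, verifies the hypothesis of Theorem \ref{descent}. Together with Lemma \ref{tori}(2), this shows that every element of $G(k)/R$ has $p$-power order. Every class meets a maximal torus, so it is also killed by $pu$, by Lemma \ref{tori}(1). Hence it is killed by $p$.

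Now let $k$ have positive characteristic. Let $O$ be a Cohen ring of $k$, with fraction field $K$. Let $O'$ be a complete discrete valuation ring, free of rank $d$ over $O$, with residue field $L$. The group $G$ lifts to a semisimple group scheme $\mathcal G$ over $O$. Parabolic subgroups of $G_L$ lift to $O'$, because the scheme of parabolic subgroups is smooth. So $(\mathcal G_K,\mathrm{Frac}\,O')$ is admissible.

By \cite[Theorem A.10]{CH}, a reductive group scheme over a discrete valuation ring has a specialization homomorphism $\mathcal G(K)/R\to G(k)/R$ that agrees with reduction on $\mathcal G(O)$. Here it is surjective by Hensel's lemma. The result follows from the case of characteristic $0$.
\end{proof}

A group killed by $2$ is abelian, and a group killed by $3$ is nilpotent of class at most $3$ by the theorem of Levi and van der Waerden. This gives the remaining assertions of the introduction.

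We finish by checking that the bounds are attained. We use the fixed point method of Reichstein, Youssin, Koll\'ar and Szab\'o (\cite{RY}).

\begin{proposition}\label{sharp}
For $p=2$ and $p=3$ there are a field $k$ and a $k$-group $G$ of type $E_8$, split by an extension of degree $d$, with $G(k)/R\neq1$.
\end{proposition}
\begin{proof}
Let $H$ be the complex group of type $E_8$, and take $T$ as in Lemma \ref{elliptic}. For a fixed $\zeta\ne1$ put $\tau=\lambda(\zeta)$, $w=w_\zeta$ and $A=T^w\times\langle\tau\rangle$. Then $A$ is an elementary abelian $p$-group. Let $V$ be a faithful representation of $A$, and let $G$ be the twist of $H$ over $k=\mathbb C(V)^A$, with $A$ acting by conjugation. The twist of $T$ splits over an extension of degree $p$, and hence over one of degree $d$. We show that $\tau\in G(k)$ is not $R$-trivial.

The character group of $T^w$ is $M/(1-w)M$, where $M$ is the root lattice. The map $1-w$ multiplies squared lengths by $4$ if $p=2$, and by $3$ if $p=3$. So no root is trivial on $T^w$, and two roots agree on $T^w$ only if they lie in the same $w$-orbit. In particular $H^A$ is finite. We claim that
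\begin{equation}\label{inT}
H^A\cap(H^{A'})^\circ\subset T\quad\text{whenever $A/A'$ is cyclic.}
\end{equation}
This is clear for $A'=A$ and $A'=T^w$. Otherwise $(H^{A'})^\circ$ is trivial or lies in the subgroup $\mathrm{SL}_p$ attached to a $w$-orbit of roots. The centralizer of $T^w$ in this $\mathrm{SL}_p$ is its diagonal torus, and (\ref{inT}) follows.

Let $\overline H$ be the wonderful compactification of $H$. Since $A$ centralizes no nontrivial torus, it lies in no proper parabolic subgroup. Hence $\overline H^A=H^A$.

Suppose that $\tau\in RG(k)$. A path from $1$ to $\tau$ gives an $A$-equivariant rational map from $V$ to a projective moduli space of stable maps to $\overline H$, of genus $0$ and with two marked points sent to $1$ and $\tau$. A finite abelian group with a smooth fixed point on the source of an equivariant rational map has a fixed point on its projective target (\cite[Appendix]{RY}). So there is such a stable map $C\to\overline H$ that is fixed by $A$ up to isomorphism.

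A finite extension of $A$ then acts on $C$, fixing the marked points. It preserves each component and each node of the chain joining them. On each such component it fixes two points, and so acts through a cyclic group. That component therefore maps into the smooth variety $\overline H^{A'}$, for some $A'$ with $A/A'$ cyclic. The images of its two fixed points lie in $H^A$ and in the same connected component of $H^{A'}$. By (\ref{inT}) they differ by an element of $T$. Following the chain, we get $\tau\in T$, a contradiction.
\end{proof}

\end{document}
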